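\documentclass[11pt]{amsart}

\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\TT}{\mathcal T}
\newcommand{\XX}{\mathcal X}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\III}{\mathscr I}
\newcommand{\sfH}{\mathsf H}
\newcommand{\sfL}{\mathsf L}
\newcommand{\sfN}{\mathsf N}
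\newcommand{\sfV}{\mathsf V}
\newcommand{\sfW}{\mathsf W}
\newcommand{\sfX}{\mathsf X}
\newcommand{\sfZ}{\mathsf Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\init}{\mathrm{in}}
\newcommand{\Ma}{\mathrm{Ma}}
\newcommand{\Str}{S_{\mathrm{tr}}}
\newcommand{\wangle}[1]{\lfloor #1\rceil}
\renewcommand{\Re}{\operatorname{Re}}
\allowdisplaybreaks

\title[The Boltzmann equation in the half-space]{Stability and optimal decay rates for the Boltzmann equation in the half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that small, exponentially decaying Knudsen layers of the hard-sphere Boltzmann equation in a half-space of dimension $d\in\{1,2,3\}$ are nonlinearly stable at every Mach number, including the degenerate values $0$ and $\pm1$. The same holds for the Maxwellian at rest with diffuse or Maxwell reflection. Localized perturbations decay like $t^{-\frac d4}$ in $\sfL^2$. This rate is exact if and only if one of finitely many asymptotically conserved quantities is non-zero, which is the generic situation when the Mach number exceeds $-1$. In particular, and in contrast with models that conserve only mass, an absorbing wall does not improve on the whole-space rate for a gas at rest.
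\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The question at hand}

A gas filling a half-space returns to equilibrium slowly, and one would like to know how the wall affects the rate. For linear models that conserve only mass, Bouin, Mischler and Mouhot~\cite{BMM} showed that an absorbing wall improves the $\sfL^2$ decay from $t^{-\frac d4}$ to $t^{-\frac12-\frac d4}$, as a Dirichlet condition does for the heat equation. They left aside collision operators with several invariants.

The main such operator is Boltzmann's, and it raises new difficulties. The linearised flow does not preserve the sign and it carries sound waves, so there is no $\sfL^1$ bound to insert in a Nash inequality. Moreover, the relevant steady states are in general not constant: they are Knudsen layers. The exponential weights commonly used to prove their stability require all macroscopic waves to travel towards the wall. We give a method that makes no assumption on the direction of these waves, and that allows some of them to have zero speed.

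\subsection{The setting}

We consider the hard-sphere Boltzmann equation
\begin{equation*}
  \partial_tF+v\cdot\nabla_xF=Q(F,F):=\int_{\R^3\times\mathbb S^2}|(v-w)\cdot n|\,\big(F(v^\star)F(w^\star)-F(v)F(w)\big)\dd w\dd n,
\end{equation*}
where $v^\star=v-((v-w)\cdot n)n$, $w^\star=v+w-v^\star$, and $Q$ is extended as a symmetric bilinear map. The variables are
\begin{equation*}
  t\ge0,\qquad x=(x_1,x')\in\R^d_+:=(0,\infty)\times\R^{d-1},\qquad v\in\R^3,\qquad d\in\{1,2,3\}.
\end{equation*}
Only the first $d$ components $(v_1,v')$ of $v$ enter expressions such as $v\cdot\nabla_x$ or $x-tv$. After a change of units and a tangential Galilean transformation, the state at infinity and its \emph{Mach number} are
\begin{equation*}
  M(v):=(2\pi)^{-\frac32}e^{-\frac12|v-ue_1|^2},\qquad \Ma:=u/c_s,\qquad c_s:=\sqrt{5/3}.
\end{equation*}
We fix $\beta>\frac52$ and $\sigma>0$, write $\wangle{\cdot}:=(1+|\cdot|^2)^{\frac12}$, and study two situations.

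\smallskip
\textbf{(I) Inflow.} The Mach number is arbitrary, and $F=F_b(v)$ is prescribed for $x_1=0$, $v_1>0$. We are given a stationary solution $M+\sqrt M\phi(x_1,v)$, the \emph{Knudsen layer}, with
\begin{equation}\label{eq:layer}
  |\phi(x_1,v)|\le\delta\,e^{-\sigma x_1}\wangle v^{-\beta}.
\end{equation}
Such layers are constructed in \cite{UYY03,Golse}, see also \cite{BG}. The choice $F_b=M$, $\phi=0$ is allowed.

\textbf{(R) Reflection.} We have $u=0$ and $\phi=0$, and the wall, which is at rest and at the temperature of $M$, obeys Maxwell's law with accommodation coefficient $\alpha\in(0,1]$.

\smallskip
In both cases we write $F=M+\sqrt M(\phi+f)$. With
\begin{equation*}
  \Gamma(f,g):=M^{-\frac12}Q(\sqrt Mf,\sqrt Mg),\qquad \LL f:=2\Gamma(\sqrt M,f),\qquad Bf:=2\Gamma(\phi,f),
\end{equation*}
the problem becomes
\begin{gather}
  \label{eq:main}
  \partial_tf+v\cdot\nabla_xf=\LL f+Bf+\Gamma(f,f),\qquad f_{t=0}=f_\init,\\
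  \label{eq:bc}
  f=\RR f\quad\text{for }x_1=0,\ v_1>0.
\end{gather}
In case (I) the wall absorbs the perturbation, that is $\RR=0$. In case (R), with $\check f(v):=f(-v_1,v_2,v_3)$,
\begin{equation*}
  \RR f:=(1-\alpha)\check f+\alpha\sqrt{2\pi M}\int_{w_1<0}f(w)\sqrt{M(w)}\,|w_1|\dd w .
\end{equation*}
We say that $g$ satisfies the \emph{dual boundary condition} if $g(x,-v)$ satisfies \eqref{eq:bc}.

Let $\nu(v)\simeq\wangle v$ be the collision frequency. Let $P$ be the orthogonal projection of $\sfL^2_v$ onto the five-dimensional space $\sfN:=\operatorname{Ker}\LL=\operatorname{Span}\{1,v_1,v_2,v_3,|v|^2\}\sqrt M$, and let $f^\perp:=f-Pf$. In the velocity variable we denote by $(\cdot,\cdot)$ and $|\cdot|_2$ the complex $\sfL^2$ product and norm, and we set $|f|_\nu:=|\sqrt\nu f|_2$ and $|f|_\infty:=\sup_v\wangle v^\beta|f|$. The corresponding objects in position and velocity are $\langle\cdot,\cdot\rangle$, $\|\cdot\|$, $\|\cdot\|_\nu$ and $\|\cdot\|_\infty$. The initial data are measured by
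\begin{equation*}
  \|f\|_\sfX:=\big\|\wangle x^{d+1}f\big\|_\infty .
\end{equation*}
For functions of $(x_1,v)$ we write $\partial:=\partial_{x_1}$ and
\begin{equation*}
  |g|_\gamma^2:=\int_{\R^3}|v_1|\,|g(0,v)|^2\dd v,\qquad \EE(g):=\|g^\perp\|_\nu^2+|g|_\gamma^2 .
\end{equation*}
Implicit constants depend only on $u,\alpha,\beta,\sigma$, and $\delta$ is always small in terms of these parameters.

\subsection{Main results}

\begin{theorem}[Stability, integral and pointwise decay]\label{theo:main}
  Let $d\in\{1,2,3\}$, and consider case \textup{(I)} with any $\Ma\in\R$, or case \textup{(R)}. There is $\eps_0>0$ such that, if $\delta\le\eps_0$ and $\|f_\init\|_\sfX\le\eps_0$, then \eqref{eq:main}--\eqref{eq:bc} has a global mild solution (see Subsection~\ref{ss:mild}), unique among those that remain small in $\|\cdot\|_\infty$. It satisfies for all $t\ge0$
  \begin{equation}\label{eq:decay-int}
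    \|f_t\|\lesssim\wangle t^{-\frac d4}\|f_\init\|_\sfX ,
  \end{equation}
  as well as
  \begin{equation}\label{eq:decay-pw}
    \|f_t\|_\infty\lesssim\wangle t^{\frac14-\frac d2}\|f_\init\|_\sfX
    \qquad\text{and, if $d\ge2$,}\qquad
    \big\|\wangle{x_1}^{-1}f_t\big\|_\infty\lesssim\wangle t^{-\frac d2}\|f_\init\|_\sfX .
  \end{equation}
\end{theorem}

\begin{remarks}
  \begin{enumerate}
  \item For $\Ma<-1$, exponential stability under exponentially localized perturbations is due to Ukai, Yang and Yu~\cite{UYY04} when $d=1$, and to Sakamoto, Suzuki and Zhang~\cite{SSZ} when $d=3$. Planar perturbations at non-degenerate Mach numbers have been studied with Green's functions by Liu and Yu~\cite{LY07} and by Deng, Wang and Yu~\cite{DWY07,DWY08}.
  \item Chen, Chen and Duan~\cite{CCD} treat case (R) with $\alpha=1$ and $d=3$. For data in a space defined through the tangential Fourier transform, they obtain the rates of the two-dimensional heat equation. They list as open the optimal rate, the case $d=2$, and the stability of Knudsen layers at general Mach number. For localized perturbations, Theorems~\ref{theo:main} and~\ref{theo:main2} answer the first two questions, and the third for layers satisfying \eqref{eq:layer}.
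  \item The threshold $\eps_0$ depends on $\sigma$. The slowly varying layers that occur near the degenerate Mach numbers~\cite{LY13} are therefore not covered in general. We do not claim that the pointwise rates \eqref{eq:decay-pw} are optimal.
  \end{enumerate}
\end{remarks}

The next result determines exactly when the rate \eqref{eq:decay-int} is attained.

\begin{definition}[Wall invariants]\label{def:inv}
  Let $\III$ be the space of functions $\Phi\in\sfL^2_{\rm loc}([0,\infty);\sfL^2(\nu\dd v))$ with $\|\Phi^\perp\|_\nu<\infty$ that solve
  \begin{equation*}
    v_1\partial\Phi+\LL\Phi+B^*\Phi=0
  \end{equation*}
  with the dual boundary condition. For $f\in\sfX$ we set
  \begin{equation*}
    \NN(f):=\sup\Big\{\Big|\int_{\R^d_+\times\R^3}f\,\overline\Phi\dd x\dd v\Big|\ :\ \Phi\in\III,\ \EE(\Phi)\le1\Big\}.
  \end{equation*}
\end{definition}

\begin{theorem}[Optimality]\label{theo:main2}
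  Under the assumptions of Theorem~\ref{theo:main}, the following holds.
  \begin{itemize}
  \item[(i)] $\EE^{\frac12}$ is a norm on $\III$, and $\dim\III$ equals $0$, $1$, $4$ or $5$ according as $\Ma$ belongs to $(-\infty,-1]$, $(-1,0]$, $(0,1]$ or $(1,\infty)$. In case \textup{(R)}, $\III$ is spanned by $\sqrt M$.
  \item[(ii)] The limit $\NN_\infty:=\lim_{t\to\infty}\NN(f_t)$ exists and $|\NN_\infty-\NN(f_\init)|\lesssim\|f_\init\|_\sfX^2$, with $\NN_\infty=\NN(f_\init)$ in case \textup{(R)}. Moreover
    \begin{equation}\label{eq:twosided}
      \NN_\infty\lesssim\liminf_{t\to\infty}t^{\frac d4}\|f_t\|\le\limsup_{t\to\infty}t^{\frac d4}\|f_t\|\lesssim\NN_\infty .
    \end{equation}
  \end{itemize}
\end{theorem}

\begin{remarks}
  \begin{enumerate}
  \item In case (R), a small perturbation decays exactly like $t^{-\frac d4}$ if its mass is non-zero, and faster if its mass is zero. The same exponent is known for the compressible Navier--Stokes equations in the half-space~\cite{KK}.
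  \item In case (I) with $\Ma>-1$, the set $\{\NN=0\}$ is a proper closed subspace of $\sfX$. If $f_*$ lies outside it and $\eps>0$ is small, the solution with datum $\eps f_*$ decays exactly like $t^{-\frac d4}$. So the factor $t^{-\frac12}$ gained in \cite{BMM} is lost, even for $u=0$ and $\phi=0$. The proof shows why: sound leaves the wall before it can be absorbed.
  \item For $\phi=0$, the dimensions in (i) agree with the classification of linear half-space problems by Coron, Golse and Sulem~\cite{CGS}.
  \end{enumerate}
\end{remarks}

\subsection{Structure of the paper}

Section~\ref{sec:rem} presents the idea on a scalar model and collects classical facts. Section~\ref{sec:hypo} proves a hypocoercive estimate and deduces that time increments decay like $t^{-\frac12}$. Section~\ref{sec:loc} converts this into decay near the wall and, by duality, into decay of localized data. This step replaces the Nash inequality. Section~\ref{sec:nl} proves Theorem~\ref{theo:main}. When $d=1$ the nonlinearity is critical, and one estimate is postponed to Section~\ref{sec:planar}. Section~\ref{sec:opt} proves Theorem~\ref{theo:main2}.

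\section{A scalar model and some reminders}\label{sec:rem}

\subsection{The heat equation with a drift}

This subsection serves only as motivation. Consider $\partial_t\rho+a\partial\rho=\partial^2\rho$ on $\R_+$ with $\rho(t,0)=0$. For $a>0$ the flow conserves $\int(1-e^{-ax_1})\rho$, so part of the mass escapes and the rate in $\sfL^2$ is $t^{-\frac14}$. This upper bound can be proved for all $a$ without positivity. A solution $g$ of the dual equation with $\|g_0\|=1$ has $\|\partial_tg\|\lesssim t^{-\frac12}$ for large $t$. Hardy's inequality and the energy identity then give
\begin{equation*}
  \|x_1^{-1}g\|^2\le4\|\partial g\|^2=-4\langle\partial_tg,g\rangle\lesssim t^{-\frac12},
\end{equation*}
and by duality $\|\rho_t\|\lesssim t^{-\frac14}\|x_1\rho_0\|$. We follow this route in the kinetic case.

\subsection{The collision operator}

We use the following classical facts about hard spheres, see \cite[Chapter~3]{Glassey} and \cite{GPS,UYY04,Guo}.
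\begin{itemize}
\item[(L1)] $\LL=-\nu+K$ is self-adjoint in $\sfL^2_v$, $K$ is bounded there, and $-(\LL f,f)\gtrsim|f^\perp|_\nu^2$. In particular $|\nu\LL^{-1}h|_2\lesssim|h|_2$ when $Ph=0$.
\item[(L2)] $K$ is bounded for $|\cdot|_\infty$. For each $\eta>0$ one can write $K=K_1+K_2$, where $K_1$ has a bounded, compactly supported kernel and $|K_2f|_\infty\le\eta|f|_\infty$.
\item[(L3)] $P\Gamma=0$, \ $|\nu^{-1}\Gamma(f,g)|_\infty\lesssim|f|_\infty|g|_\infty$ \ and \ $|(\Gamma(f,g),h)|\lesssim|f|_\nu|g|_\nu|h|_\nu$.
\item[(L4)] The eigenvalues of $P(v\cdot\xi)P$ on $\sfN$ are $u\xi_1$, which is triple, and $u\xi_1\pm c_s|\xi|$.
\end{itemize}
Since $\beta>\frac52$, (L3) and \eqref{eq:layer} give
\begin{equation}\label{eq:B}
  |\Gamma(f,g)|_2\lesssim|f|_\infty|g|_\infty,\qquad |(Bf,g)|\lesssim\delta e^{-\sigma x_1}|f|_\nu|g^\perp|_\nu .
\end{equation}
Thus $PB=0$ and $B^*P=0$. On $\sfN$ we define the symmetric matrices
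\begin{equation*}
  E:=Pv_1P,\qquad H:=(Pv_1^2P)^{-1}.
\end{equation*}
We denote by $P_0$ the orthogonal projection of $\sfL_v^2$ onto $\operatorname{Ker}E$, and by $P_+$ the one onto the positive eigenspaces of $E$.

\subsection{The linear semigroup}

Let $\hat f(k):=\int e^{-ik\cdot x'}f\dd x'$ for $k\in\R^{d-1}$, with $k=0$ and $\hat f=f$ if $d=1$. The linear part of \eqref{eq:main} and its formal adjoint become
\begin{equation*}
  \Lambda_k:=-v_1\partial-ik\cdot v'+\LL+B,\qquad \Lambda_k^*:=v_1\partial+ik\cdot v'+\LL+B^* .
\end{equation*}
Let $\sfV\subset\sfH\subset\sfV'$ be the $\sfL^2$ spaces on $\R_+\times\R^3$ for the densities $\nu$, $1$, $\nu^{-1}$, and let $\sfW:=\{f\in\sfV:v_1\partial f\in\sfV'\}$. For $f\in\sfW$ and almost every $v$ we have $v_1|f(0,v)|^2=-2\Re\int_0^\infty v_1\partial f\,\bar f\dd x_1$. Hence $|\cdot|_\gamma$ is bounded on $\sfW$ and Green's formula holds. Set
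\begin{equation*}
  \BB(f):=\frac12\Big|\int_{\R^3}v_1|f(0,v)|^2\dd v\Big| .
\end{equation*}
Suppose that $f$ satisfies \eqref{eq:bc} or its dual. In case (I), $2\BB(f)=|f|_\gamma^2$. In case (R), write the outgoing trace as an orthogonal sum $\rho\sqrt M+f_1$ for the measure $|v_1|\dd v$. The incoming trace is $\rho\sqrt M+(1-\alpha)\check f_1$, so $2\BB(f)=\alpha(2-\alpha)|f_1|_\gamma^2$. Since $(f(0),v_1^2\sqrt M)=\rho+O(|f_1|_\gamma)$, we obtain
\begin{equation}\label{eq:traceR}
  |f-\check f|_\gamma^2\lesssim\BB(f),\qquad |f|_\gamma^2\lesssim\BB(f)+|P(v_1f)(0)|_2^2\qquad\text{in case (R)}.
\end{equation}
In both cases $\Re\langle v_1\partial f,f\rangle$ equals $\BB(f)$ under \eqref{eq:bc}, and $-\BB(f)$ under the dual condition.

\begin{lemma}\label{lem:exist}
  For $\lambda_0$ large and all $k$, the operator $\lambda_0-\Lambda_k$ is a bijection from $\{f\in\sfW:\eqref{eq:bc}\text{ holds}\}$ onto $\sfV'$, and $\|f\|_\nu\lesssim\|(\lambda_0-\Lambda_k)f\|_{\sfV'}$. The same holds for $\Lambda_k^*$ with the dual condition. When restricted to the functions that they map into $\sfH$, these operators generate mutually adjoint $C_0$-semigroups $S_k$ and $S_k^*$ on $\sfH$.
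\end{lemma}

\begin{proof}
  For $h\in\sfV'$ we solve $(\lambda_0+\nu+ik\cdot v'+v_1\partial)f=h$ with \eqref{eq:bc} by integration in $x_1$, first for $v_1<0$ and then for $v_1>0$. This gives $f\in\sfW$ with $\lambda_0\|f\|^2+\|f\|_\nu^2\le\Re\langle h,f\rangle$. For the norm on the left, the form $K+B$ has size $O(\lambda_0^{-1}+\delta)$, so a Neumann series gives the first claim. The dual problem is identical. The Lumer--Phillips theorem and Green's formula give the rest.
\end{proof}

We define $S(t)$ on $\sfL^2(\R^d_+\times\R^3)$ by $\widehat{S(t)f}(k)=S_k(t)\hat f(k)$.

\section{Hypocoercive estimates}\label{sec:hypo}

In this section and the next, $\Lambda$ stands for either $\Lambda_k$ or $\Lambda_k^*$, and constants are uniform in $k$. As in \cite{BMM,BCMT}, we modify the norm and use the dissipation at the wall to control the new boundary terms. Here we do so by extending the unknown to the whole line.

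\subsection{The compensating function}

The following lemma is due to Kawashima~\cite{Kawashima}. We include its short proof.

\begin{lemma}\label{lem:comp}
  There are self-adjoint operators $G(n)$, $|n|=1$, with range in $\sfN+\sum_iv_i\sfN$, measurable in $n$ and taking finitely many values, such that
  \begin{equation*}
    \Re\big(i(v\cdot n)f,G(n)f\big)\ge|f|_2^2-C|f^\perp|_2^2 .
  \end{equation*}
\end{lemma}

\begin{proof}
  Let $T:=v\cdot n$ and $T_1:=(1-P)TP$, and let $\Pi_a$ be the eigenprojections of $PTP$ on $\sfN$. For
  \begin{equation*}
    G:=i(T_1-T_1^*)+\sum_{a\ne b}\frac{2i}{b-a}\Pi_aT_1^*T_1\Pi_b
    \quad\text{one finds}\quad Pi[G,T]P=2\sum_a\Pi_aT_1^*T_1\Pi_a .
  \end{equation*}
  This matrix is positive definite, because $\chi=\Pi_a\chi$ and $T_1\chi=0$ imply $(v\cdot n-a)\chi=0$, hence $\chi=0$. For fixed $G$ positivity persists when $n$ varies slightly, and the sphere is compact. Finally $2\Re(iTf,Gf)=(i[G,T]f,f)$ and $[G,T]$ is bounded, so a large multiple of $G$ satisfies the inequality.
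\end{proof}

\subsection{The modified scalar product}

For $f\in\sfH$, let $\tilde f$ be its extension to $x_1<0$, by $0$ in case (I) and by $\check f(-x_1,\cdot)$ in case (R). Let $\FF f(\xi_1)$ be the unitary Fourier transform of $\tilde f$, put $\xi:=(\xi_1,k)$, and define
\begin{equation*}
  \XX(f)^2:=\int_\R\frac{|\xi|^2}{1+|\xi|^2}|\FF f|_2^2\dd\xi_1,\qquad \DD_k(f):=\|f^\perp\|_\nu^2+\XX(f)^2 .
\end{equation*}
The average $f_\flat:=\int_0^1\tilde f(\cdot-y)\dd y$ satisfies $\|\tilde f-f_\flat\|+\|\partial f_\flat\|\lesssim\XX(f)\lesssim\|f\|$. In case (I) it vanishes at $x_1=0$. The inequality $\sup|f_\flat|_2^2\lesssim\|f_\flat\|\|\partial f_\flat\|$ and Hardy's inequality therefore give
\begin{align}
  \label{eq:GN}
  \sup_{a\ge0}\int_a^{a+1}|f|_2^2\dd x_1&\lesssim\|f\|\,\DD_k(f)^{\frac12},\\
  \label{eq:hardyI}
  \big\|\wangle{x_1}^{-1}f\big\|_\nu^2&\lesssim\DD_k(f)\qquad\text{in case (I)}.
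\end{align}
The second bound will absorb the layer, a device familiar for viscous boundary layers~\cite{KNZ}.

\begin{proposition}\label{prop:hypo}
  There is a scalar product $\langle\!\langle\cdot,\cdot\rangle\!\rangle$ on $\sfH$, equivalent to the usual one uniformly in $k$, such that
  \begin{equation}\label{eq:hypo}
    \forall\,f\in D(\Lambda),\qquad \DD_k(f)+\BB(f)\lesssim-\Re\langle\!\langle\Lambda f,f\rangle\!\rangle ,
  \end{equation}
  and such that $|\langle\!\langle h,f\rangle\!\rangle|\lesssim\|h\|\DD_k(f)^{\frac12}$ whenever $Ph=0$.
\end{proposition}

\begin{proof}
  We treat $\Lambda_k$. For $\Lambda_k^*$ one changes $G$ into $-G$. For $\epsilon>0$ small, set
  \begin{equation*}
    \langle\!\langle f,g\rangle\!\rangle:=\langle f,g\rangle+\epsilon\int_\R\frac{|\xi|}{1+|\xi|^2}\Big(\FF f,G\big(\tfrac\xi{|\xi|}\big)\FF g\Big)\dd\xi_1 .
  \end{equation*}
  The equivalence and the last claim are clear. For $f\in D(\Lambda_k)$ we have
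  \begin{equation}\label{eq:ext}
    \FF\Lambda_kf=(-iv\cdot\xi+\LL)\FF f+\FF Bf+b,\qquad b:=(2\pi)^{-\frac12}v_1\big(\tilde f(0^+)-\tilde f(0^-)\big).
  \end{equation}
  The jump is $f(0)$ in case (I) and $f(0)-\check f(0)$ in case (R). In both cases $|(b,\psi)|\lesssim\BB(f)^{\frac12}|\psi|_\nu$ for all $\psi$, see \eqref{eq:traceR}. By the Cauchy--Schwarz inequality, $\int|\xi|(1+|\xi|^2)^{-1}|\FF f|_2\dd\xi_1\lesssim\XX(f)$. The terms containing $B$ occur only in case (I), and they are $O(\delta\DD_k(f))$ by \eqref{eq:B} and \eqref{eq:hardyI}. With (L1) and Lemma~\ref{lem:comp} we get
  \begin{equation*}
    -\Re\langle\!\langle\Lambda_kf,f\rangle\!\rangle\ge c\|f^\perp\|_\nu^2+\BB+\epsilon\Big(\XX^2-C\|f^\perp\|^2-C\XX\big(\|f^\perp\|_\nu+\BB^{\frac12}\big)\Big)-C\delta\DD_k .
  \end{equation*}
  We choose first $\epsilon$ and then $\delta$ small.
\end{proof}

Since $\DD_k(f)\gtrsim\min(1,|k|^2)\|f\|^2$, it follows that
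\begin{equation}\label{eq:tang}
  \|e^{t\Lambda}\|_{\sfH\to\sfH}\lesssim e^{-ct\min(1,|k|^2)} .
\end{equation}

\subsection{Decay of time increments}

\begin{lemma}\label{lem:energy}
  Let $f_t=e^{t\Lambda}f_0+\int_0^te^{(t-s)\Lambda}h_s\dd s$ with $Ph=0$, and let $I:=\|f_0\|^2+\int_0^\infty\|h_t\|^2\dd t$. Then, for $\tau\in[0,1]$,
  \begin{equation}\label{eq:energy}
    \sup_{t\ge0}\|f_t\|^2+\int_0^\infty\Big(\DD_k(f_t)+\|f_{t+\tau}-f_t\|^2\Big)\dd t\lesssim I .
  \end{equation}
  Classical solutions also satisfy $\int_0^\infty\BB(f_t)\dd t\lesssim I$. Finally, with $\Theta:=\int_0^1e^{\tau\Lambda}\dd\tau$,
  \begin{equation}\label{eq:incr}
    \|(1-\Theta)e^{t\Lambda}\|_{\sfH\to\sfH}+\|\Lambda\Theta e^{t\Lambda}\|_{\sfH\to\sfH}\lesssim\wangle t^{-\frac12}.
  \end{equation}
\end{lemma}

\begin{proof}
  By density and Fatou's lemma we may assume that $f$ is classical. Proposition~\ref{prop:hypo} then bounds $\sup\|f_t\|^2+\int(\DD_k+\BB)$ by $CI$. Let $\Pi f:=\mathbf 1_{|\xi|\le1}P\FF f$. We have $\|f\|\lesssim\|\Pi f\|+\DD_k(f)^{\frac12}$ and $\Pi h=0$. By \eqref{eq:ext}, or its dual version, and \eqref{eq:B}, we also have $\|\Pi\Lambda f\|^2\lesssim\DD_k(f)+\BB(f)$. Hence
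  \begin{equation*}
    \|f_{t+\tau}-f_t\|^2\lesssim\DD_k(f_t)+\DD_k(f_{t+\tau})+\int_t^{t+1}(\DD_k+\BB)(f_s)\dd s ,
  \end{equation*}
  which proves \eqref{eq:energy}. If $h=0$, then $f_{t+\tau}-f_t$ is itself a solution. As the semigroup is bounded,
  \begin{equation*}
    t\,\|f_{t+\tau}-f_t\|^2\lesssim\int_0^t\|f_{s+\tau}-f_s\|^2\dd s\lesssim\|f_0\|^2 .
  \end{equation*}
  This gives \eqref{eq:incr}, because $\Lambda\Theta=e^\Lambda-1$.
\end{proof}

\section{Estimates near the wall and linear decay}\label{sec:loc}

\subsection{Two inequalities at fixed time}

\begin{lemma}\label{lem:static}
  For $g\in D(\Lambda)$ we have
  \begin{align}
    \label{eq:static1}
    \EE(g)&\lesssim\|g\|\big(\|\Lambda g\|+|k|\|g\|\big),\\
    \label{eq:static2}
    \big\|\wangle{x_1}^{-1}g\big\|_\nu&\lesssim\EE(g)^{\frac12}+\|\Lambda g\|+|k|\|g\| .
  \end{align}
  For $\Phi\in\III$ we have $\|\wangle{x_1}^{-1}\Phi\|_\nu^2\lesssim\EE(\Phi)$.
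\end{lemma}

\begin{proof}
  By \eqref{eq:hypo}, $\|g^\perp\|_\nu^2+\BB(g)\lesssim\|g\|\|\Lambda g\|$. This is enough for \eqref{eq:static1} in case (I). In case (R), the flux $J:=P(v_1g)$ satisfies $\|J\|\lesssim\|g\|$ and, since $P\LL=0$, also $\|\partial J\|\lesssim\|\Lambda g\|+|k|\|g\|$. We conclude with $|J(0)|_2^2\le2\|J\|\|\partial J\|$ and \eqref{eq:traceR}.

  Next let $Z:=P(v_1^2g)$, so that $\partial Z=P(v_1\cdot v_1\partial g)$. If $\Lambda=\Lambda_k^*$, then
  \begin{equation}\label{eq:Z}
    |g-HZ|_\nu\lesssim|g^\perp|_\nu,\qquad|Z(0)|_2\lesssim|g|_\gamma,\qquad|\partial Z|_2\lesssim|g^\perp|_\nu+|\Lambda g|_2+|k||g|_2 .
  \end{equation}
  Hardy's inequality $\|\wangle{x_1}^{-1}Z\|\lesssim|Z(0)|_2+\|\partial Z\|$ gives \eqref{eq:static2}. It requires no decay of $Z$, so it gives the claim on $\III$ as well. If $\Lambda=\Lambda_k$, the bound on $\partial Z$ contains the extra term $\delta e^{-\sigma x_1}|g|_\nu$, which is absorbed by the left-hand side of \eqref{eq:static2}.
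\end{proof}

\subsection{Decay of localized data}

Let $\sfH_\pm$ be the mutually dual spaces with norms
\begin{equation*}
  \|f\|_\pm^2:=\|f^\perp\|^2+\big\|\wangle{x_1}^{\pm1}Pf\big\|^2 .
\end{equation*}
The microscopic part carries no weight, which is what makes the nonlinear term tractable.

\begin{proposition}\label{prop:lin}
  For $|k|\le1$ and $t\ge0$,
  \begin{equation}\label{eq:fibre}
    \|S_k(t)\|_{\sfH_+\to\sfH}+\|S_k(t)\|_{\sfH\to\sfH_-}\lesssim\wangle t^{-\frac14}e^{-c|k|^2t}.
  \end{equation}
  Consequently, with $\|h\|_\sfZ:=\|h\|+\big\|\int|h|_2\dd x'\big\|_{\sfL^2(\R_+)}$,
  \begin{equation}\label{eq:lin}
    \|S(t)f\|\lesssim\wangle t^{-\frac d4}\|f\|_\sfX,\qquad\|S(t)h\|\lesssim\wangle t^{-\frac d4}\|h\|_\sfZ\quad\text{if }Ph=0 .
  \end{equation}
\end{proposition}

\begin{proof}
  Let $\|g_\init\|=1$ and $g:=\Theta e^{t\Lambda}g_\init$. By \eqref{eq:tang}, \eqref{eq:incr} and \eqref{eq:static1},
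  \begin{equation}\label{eq:dualbounds}
    \|g-e^{t\Lambda}g_\init\|+\|\Lambda g\|+|k|\|g\|+\EE(g)\lesssim\wangle t^{-\frac12}.
  \end{equation}
  Then \eqref{eq:static2} gives $\|e^{t\Lambda}g_\init\|_-\lesssim\wangle t^{-\frac14}$, for both choices of $\Lambda$. Duality, the semigroup property and \eqref{eq:tang} give \eqref{eq:fibre}. For \eqref{eq:lin} we use $\|\hat f(k)\|_+\lesssim\|f\|_\sfX$ and $\|\hat h(k)\|_+\le\|h\|_\sfZ$ when $|k|\le1$, the bound \eqref{eq:tang} when $|k|>1$, and Plancherel's theorem.
\end{proof}

\subsection{Time-integrated decay near the wall}

The next lemma is needed only when $d=1$.

\begin{lemma}\label{lem:local}
  In the setting of Lemma~\ref{lem:energy} with $k=0$, let $\underline f_t:=\int_0^1f_{t+\tau}\dd\tau$. Then
  \begin{equation*}
    \int_0^\infty\Big(\EE(\underline f_t)+\big\|\wangle{x_1}^{-1}f_t\big\|^2\Big)\dd t\lesssim I .
  \end{equation*}
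\end{lemma}

\begin{proof}
  The function $\underline f$ is a classical solution with source $\underline h$. By Lemma~\ref{lem:energy}, the time integrals of $(\DD_0+\BB)(\underline f)$, $\|\partial_t\underline f\|^2$, $\|\Lambda\underline f\|^2$ and $\|f-\underline f\|^2$ are $O(I)$. In view of \eqref{eq:static2}, it remains to bound $\int|\underline f|_\gamma^2\dd t$, and only in case (R). The change $v\to-v$ reduces us to $\Lambda=\Lambda_0$. Then $J:=P(v_1\underline f)$ satisfies $\partial J=-\partial_tP\underline f$, so that
  \begin{equation*}
    |J(0)|_2^2=2\Re\langle\partial_tP\underline f,J\rangle=\frac{\mathrm d}{\mathrm dt}\langle EP\underline f,P\underline f\rangle+2\Re\langle\partial_tP\underline f,v_1\underline f^\perp\rangle .
  \end{equation*}
  We integrate in time and use \eqref{eq:traceR}.
\end{proof}

\section{Pointwise estimates and nonlinear stability}\label{sec:nl}

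\subsection{Mild solutions}\label{ss:mild}

Let $\Str$ be the semigroup of $-v\cdot\nabla_x-\nu$ with condition \eqref{eq:bc}. A free trajectory meets the wall at most once. Thus $\Str(t)f(x,v)=e^{-\nu(v)t}f(x-tv,v)$ if $x_1>tv_1$, and otherwise, with $t_b:=x_1/v_1$,
\begin{equation*}
  \Str(t)f(x,v)=e^{-\nu(v)t_b}\,\RR\Big[w\mapsto e^{-\nu(w)(t-t_b)}f\big(x-t_bv-(t-t_b)w,w\big)\Big](v).
\end{equation*}
Let $(\TT h)_t:=\int_0^t\Str(t-s)h_s\dd s$. A \emph{mild solution} is a solution of
\begin{equation}\label{eq:mild}
  f=\Str f_\init+\TT\big(Kf+Bf+\Gamma(f,f)\big)
\end{equation}
for which $\|f_t\|_\infty$ is locally bounded.

Fix $\mu>0$ with $\mu(1+|v|)\le\nu/2$. Let $\varpi(t,x)>0$ be a weight whose logarithm is $\mu$-Lipschitz in $t$ and in $x$, and let $\|f\|_\varpi:=\sup_{t\le T}\|\varpi f_t\|_\infty$. During a free flight of duration $s$ the weight changes by a factor at most $e^{\nu s/2}$. The formulas above therefore give, uniformly in $T$ and $\varpi$,
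\begin{equation}\label{eq:transport}
  \|\Str f_\init\|_\varpi\lesssim\|\varpi(0,\cdot)f_\init\|_\infty,\qquad\|\TT h\|_\varpi\lesssim\min\big(\|\nu^{-1}h\|_\varpi,\,T\|h\|_\varpi\big).
\end{equation}
Take first $\varpi=1$, then $\varpi=(\frac{d+1}\mu+|x|)^{d+1}$. By (L2), (L3) and the contraction principle there are $t_1,C_1>0$ with the following property. If $\eps_1$ is small and $\delta+C_1\|f_\init\|_\infty\le\eps_1$, there is a unique mild solution on $[0,t_1]$ with $\|f_t\|_\infty\le\eps_1$, and it satisfies $\|f_t\|_\sfX\le C_1\|f_\init\|_\sfX$.

Suppose $f_\init\in\sfX$ and set $h:=\Gamma(f,f)$. By \eqref{eq:B}, the tangential Fourier transform of the source in \eqref{eq:mild} is bounded in $\sfH$. Integrating \eqref{eq:mild} in time, we see that $\int_0^t\hat f_s(k)\dd s$ belongs to $D(\Lambda_k)$, with image $\hat f_t(k)-\hat f_\init(k)-\int_0^t\hat h_s(k)\dd s$. So Duhamel's formula for $S_k$ holds for every $k$, and
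\begin{equation}\label{eq:duhamel}
  f_t=S(t)f_\init+\int_0^tS(t-s)h_s\dd s .
\end{equation}

\subsection{A localized $\sfL^2$--$\sfL^\infty$ estimate}

The next lemma is a weighted form of Guo's double Duhamel argument~\cite{Guo}, see also \cite{GMM}.

\begin{lemma}\label{lem:pw}
  If $\eps_1$ is small enough, $\delta\le\eps_1$, and $f$ is a mild solution on $[0,T]$ with $\|f_t\|_\infty\le\eps_1$, then for all $y\in\R^d_+$
  \begin{equation*}
    |f_T(y)|_\infty^2\lesssim e^{-2\mu T}\wangle y^{-2d-2}\|f_\init\|_\sfX^2+\int_0^T\!\!\int_{\R^d_+}e^{-2\mu(T-s+|x-y|)}|f_s(x)|_2^2\dd x\dd s .
  \end{equation*}
\end{lemma}

\begin{proof}
  Take $\varpi:=e^{-\mu(T-t+|x-y|)}$ and split $K$ as in (L2). By \eqref{eq:transport}, $f=r+\TT K_1f$ with
  \begin{equation*}
    \|r\|_\varpi\lesssim e^{-\mu T}\wangle y^{-d-1}\|f_\init\|_\sfX+(\eta+\eps_1)\|f\|_\varpi .
  \end{equation*}
  Iterating once gives $\|f\|_\varpi\lesssim\|r\|_\varpi+\|K_1\TT K_1f\|_\varpi$, with a constant independent of $\eta\le1$. We fix $\eta$ and $\eps_1$ so that the term $(\eta+\eps_1)\|f\|_\varpi$ is absorbed. The kernel of $K_1$ is then supported in some set $\{|v|,|w|\le N\}$. Let $\rho:=\varpi|f|_2$, extended evenly in $x_1$, and note that $\rho\lesssim\|f\|_\varpi$. The formula for $\Str$ gives
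  \begin{equation*}
    \|K_1\TT K_1f\|_\varpi\lesssim\sup_{t\le T,\,x}\int_0^te^{-cs}\int_{|v|\le N}\rho(t-s,x-sv)\dd v\dd s .
  \end{equation*}
  Indeed, the free and specular parts have this form, and the diffuse part is an average of such integrals started from points of the wall. The inner integral is $O(\|f\|_\varpi)$, and it is also $O(s^{-\frac d2}\|\rho(t-s)\|_{\sfL^2})$. We use the first bound for $s\le s_0$ and the second for $s>s_0$. The right-hand side is then at most $Cs_0\|f\|_\varpi+C_{s_0}\|\rho\|_{\sfL^2((0,T)\times\R^d)}$, and we take $s_0$ small.
\end{proof}

\subsection{The nonlinear argument}

Let $\|h\|_\sharp:=\|h\|_\sfZ$ if $d\ge2$ and $\|h\|_\sharp:=\|\wangle{x_1}^{-1}h\|$ if $d=1$. We measure sources by
\begin{equation*}
  [h]:=\sup_{t\ge0}\wangle t^{\frac d4}\Big(\int_t^\infty\|h_s\|^2\dd s\Big)^{\frac12}+\int_0^\infty\|h_s\|_\sharp\dd s .
\end{equation*}

\begin{proposition}\label{prop:source}
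  If $Ph=0$, then $\big\|\int_0^tS(t-s)h_s\dd s\big\|\lesssim\wangle t^{-\frac d4}[h]$.
\end{proposition}

Bounded times $t$, and the part $s\ge t/2$ of the integral, are covered by \eqref{eq:energy}. When $d\ge2$ the part $s\le t/2$ is covered by \eqref{eq:lin}. When $d=1$ it is treated in Section~\ref{sec:planar}.

\begin{proof}[{\bf Proof of Theorem~\ref{theo:main} assuming Proposition~\ref{prop:source}}]
  Let $\eps:=\|f_\init\|_\sfX$, and let $f$ be a mild solution on $[0,T]$ with $\|f_t\|_\infty\le\eps_1$, bounded in $\sfX$. Put $h:=\mathbf 1_{[0,T]}\Gamma(f,f)$ and continue $f$ beyond $T$ by \eqref{eq:duhamel}.

  \smallskip\noindent{\sl Step 1 (linear estimates).}
  Let $\DD(f):=\int\DD_k(\hat f(k))\dd k$ if $d\ge2$, and $\DD(f):=\DD_0(f)+\|\wangle{x_1}^{-1}f\|^2$ if $d=1$. By Lemmas~\ref{lem:energy} and~\ref{lem:local},
  \begin{equation}\label{eq:ZZ}
    \ZZ_t:=\sup_{s\ge t}\|f_s\|^2+\int_t^\infty\DD(f_s)\dd s\lesssim\|f_t\|^2+\int_t^\infty\|h_s\|^2\dd s .
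  \end{equation}
  With \eqref{eq:lin} and Proposition~\ref{prop:source}, this yields $A:=\sup_t\wangle t^{\frac d4}\ZZ_t^{1/2}\lesssim\eps+[h]$.

  \smallskip\noindent{\sl Step 2 (the source).}
  Let $r_s(y_1):=\int e^{-\mu|x_1-y_1|}|f_s(x)|_2^2\dd x$. Then $\|r_s\|_{\sfL^1}\lesssim\|f_s\|^2$, and \eqref{eq:GN} integrated in $k$ gives $\|r_s\|_{\sfL^\infty}\lesssim\|f_s\|\DD(f_s)^{\frac12}$. If $d=1$ we also have $\|\wangle{y_1}^{-2}r_s\|_{\sfL^1}\lesssim\DD(f_s)$. Now $|h|_2\lesssim|f|_\infty^2$, so Lemma~\ref{lem:pw} and Young's inequality in $x'$ give
  \begin{equation}\label{eq:hZ}
    \|h_t\|_\sfZ\lesssim\eps^2e^{-\mu t}+\int_0^te^{-\mu(t-s)}\|r_s\|_{\sfL^2}\dd s,\qquad\|r_s\|_{\sfL^2}\lesssim\|f_s\|^{\frac32}\DD(f_s)^{\frac14}.
  \end{equation}
  For $d=1$ we get in the same way
  \begin{equation}\label{eq:hsharp}
    \|h_t\|_\sharp\lesssim\eps^2e^{-\mu t}+\int_0^te^{-\mu(t-s)}\|f_s\|^{\frac12}\DD(f_s)^{\frac34}\dd s .
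  \end{equation}
  On $I_n:=[2^n-1,2^{n+1}-1]$, $n\ge0$, H\"older's inequality gives
  \begin{equation*}
    \big\|\|f\|^{\frac32}\DD(f)^{\frac14}\big\|_{\sfL^2(I_n)}+\big\|\|f\|^{\frac12}\DD(f)^{\frac34}\big\|_{\sfL^1(I_n)}\lesssim2^{\frac n4}\ZZ_{2^n-1}\lesssim A^2\,2^{n(\frac14-\frac d2)}.
  \end{equation*}
  Convolution with $e^{-\mu t}$ preserves such bounds. Since $\frac14-\frac d2\le-\frac d4$, the first term of $[h]$ is $O(\eps^2+A^2)$. So is the second, because $\sum_n2^{n(\frac34-\frac d2)}$ converges when $d\ge2$, and $\sum_n2^{-\frac n4}$ converges when $d=1$. Thus
  \begin{equation}\label{eq:close}
    [h]\lesssim\eps^2+A^2 .
  \end{equation}

  \smallskip\noindent{\sl Step 3 (continuation).}
  We have $[h]\lesssim\eps^2+[h]^2$, and $[h]$ depends continuously on $T$ and vanishes at $T=0$. For $\eps$ small we deduce $[h]\lesssim\eps^2$ and $A\lesssim\eps$. Lemma~\ref{lem:pw} then gives
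  \begin{equation}\label{eq:sup}
    \|f_t\|_\infty+\big\||f_t|_\infty\big\|_{\sfL^2(\R^d_+)}\lesssim\eps\wangle t^{-\frac d4}\qquad(t\le T).
  \end{equation}
  The constants do not depend on $T$. The local construction can therefore be repeated indefinitely, and \eqref{eq:decay-int} holds. When $d=1$, \eqref{eq:sup} is \eqref{eq:decay-pw}.

  \smallskip\noindent{\sl Step 4 (pointwise decay for $d\ge2$).}
  Now $h=\Gamma(f,f)$ for all times. For $i\in\{0,1\}$, let $\gamma_i:=\frac d2-\frac{1-i}4$ and
  \begin{equation*}
    \|f\|_{(i)}:=\sup_y\big\|\mathbf 1_{|x-y|\le1}\wangle{x_1}^{-i}f\big\|\lesssim\int_{|k|\le1}\big\|\wangle{x_1}^{-i}\hat f(k)\big\|\dd k+\Big(\int_{|k|>1}\|\hat f(k)\|^2\dd k\Big)^{\frac12}.
  \end{equation*}
  By Lemma~\ref{lem:pw}, the two bounds in \eqref{eq:decay-pw} follow from $\|f_t\|_{(i)}\lesssim\eps\wangle t^{-\gamma_i}$ for $i=0$ and $i=1$ respectively. From \eqref{eq:tang} and \eqref{eq:fibre},
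  \begin{gather*}
    \|S(t)f_\init\|_{(i)}\lesssim\eps\wangle t^{-\gamma_i},\qquad\|S(t)h_s\|_{(i)}\lesssim\wangle t^{-\gamma_i}\|h_s\|_\sfZ,\\
    \|S(t)h_s\|_{(1)}\lesssim\wangle t^{-\frac{d+1}4}\|h_s\| .
  \end{gather*}
  As $\int\|h_s\|_\sfZ\dd s\lesssim\eps^2$, only the part $s\ge t/2$ of \eqref{eq:duhamel} remains. Since $\|r_s\|_{\sfL^2}\lesssim\|f_s\|^2$, \eqref{eq:hZ} gives $\|h_s\|_\sfZ\lesssim\eps^2\wangle s^{-\frac d2}$. This settles $i=0$, because $\wangle t^{-\frac d2}\int_0^t\wangle s^{-\gamma_0}\dd s\lesssim\wangle t^{-\gamma_0}$. The first bound in \eqref{eq:decay-pw} and \eqref{eq:sup} now give $\|h_s\|\lesssim\eps^2\wangle s^{\frac{1-3d}4}$. This settles $i=1$, because $\wangle t^{\frac{1-3d}4}\int_0^t\wangle s^{-\frac{d+1}4}\dd s\lesssim\wangle t^{-\frac d2}$.
\end{proof}

\section{Microscopic sources in dimension one}\label{sec:planar}

When $d=1$ the source has size $s^{-\frac34}$ in $\sfL^2$. This is not integrable, so \eqref{eq:lin} is not sufficient. We show that the microscopic part of a dual solution is as large as $t^{-\frac14}$ only near the wall. Throughout this section $k=0$.

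\subsection{A weighted estimate}

Let $g$ be locally in $\sfW$, with $g^\perp\in\sfV$ and $q:=\Lambda_0^*g\in\sfH$. We define the \emph{flux of the modes of zero speed} by
\begin{equation*}
  j[g](x_1):=P_0(v_1g)(x_1)-\int_{x_1}^\infty P_0B^*g\dd y .
\end{equation*}
Since $P_0v_1P=0$, we have $j[g]\in\sfH$. Moreover $\partial j[g]=P_0q$. The following estimate adapts the classical one for the Milne problem~\cite{BCN,CGS}.

\begin{lemma}\label{lem:milne}
  There is $\mu_1>0$ such that, for every bounded Lipschitz weight $\omega(x_1)\ge1$ with $\omega(0)=1$ and $|\omega'|\le\mu_1\omega$,
  \begin{equation}\label{eq:milne}
    \|\omega g^\perp\|_\nu\lesssim\EE(g)^{\frac12}+\|\omega q\|+\|\omega j[g]\| .
  \end{equation}
  Consequently, if $h\in\sfH$ and $Ph=0$,
  \begin{equation}\label{eq:pair}
    |\langle h,g\rangle|\lesssim\big\|\wangle{x_1}^{-1}h\big\|\,\EE(g)^{\frac12}+\|h\|\big(\|q\|+\|j[g]\|\big).
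  \end{equation}
\end{lemma}

\begin{proof}
  Define $\Xi$ on $\sfN$ by $\Xi:=E^{-1}$ on the range of $E$ and $\Xi:=v_1H$ on its kernel, so that $Pv_1\Xi=\mathrm{Id}$. Let $J:=P(v_1g)$ and $p:=g-\Xi J$. Then $P(v_1p)=0$, $p^\perp=g^\perp-(\Xi P_0J)^\perp\in\sfV$ and $|p|_\gamma\lesssim|g|_\gamma$. The function $p$ solves
  \begin{equation*}
    v_1\partial p+\LL p=r:=(1-v_1\Xi P)(q-B^*g)-\LL\Xi P_0J,\qquad Pr=0 .
  \end{equation*}
  From $EPp=-P(v_1p^\perp)$ we get $(v_1p,p)=(v_1p^\perp,p^\perp)-(EPp,Pp)$. As $E$ is a symmetric matrix, $|(EPp,Pp)|\lesssim|EPp|_2^2$. Hence $|(v_1p,p)|\lesssim|p^\perp|_\nu^2$.

  We pair the equation with $\omega^2p$ and integrate up to points $x_n\to\infty$ at which $|p^\perp|_\nu\to0$. By (L1),
  \begin{equation*}
    \|\omega p^\perp\|_\nu^2\lesssim|g|_\gamma^2+\mu_1\|\omega p^\perp\|_\nu^2+\|\omega r\|_{\sfV'}\|\omega p^\perp\|_\nu .
  \end{equation*}
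  For $\mu_1\le\sigma/2$, \eqref{eq:B} gives $\|\omega B^*g\|_{\sfV'}+\|\omega(P_0J-j[g])\|\lesssim\|g^\perp\|_\nu$. Taking $\mu_1$ small proves \eqref{eq:milne}.

  Let $\eta:=\|q\|+\|j[g]\|$. The choice $\omega=\min(1+\mu_1x_1,N)$ with $N\ge1$ gives
  \begin{equation*}
    |\langle h,g^\perp\rangle|\lesssim\big(\|\wangle{x_1}^{-1}h\|+N^{-1}\|h\|\big)\big(\EE(g)^{\frac12}+N\eta\big).
  \end{equation*}
  We take $N=\max(1,\EE(g)^{\frac12}/\eta)$, or let $N\to\infty$ if $\eta=0$, and obtain \eqref{eq:pair}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:source} for $d=1$}

Let $t\ge2$, $\|g_\init\|=1$, $\Lambda=\Lambda_0^*$ and $g_s:=\Theta^2e^{s\Lambda}g_\init$. This is a $C^1$ function of $s$ with values in $D(\Lambda)$. By \eqref{eq:incr} and \eqref{eq:static1},
\begin{equation}\label{eq:g1}
  \|g_s-e^{s\Lambda}g_\init\|+\|\partial_sg_s\|+\EE(g_s)\lesssim\wangle s^{-\frac12}.
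\end{equation}
Lemma~\ref{lem:local}, applied to the data $\Theta e^{t\Lambda/4}g_\init$ and $\Lambda\Theta e^{t\Lambda/4}g_\init$, gives
\begin{equation}\label{eq:g2}
  \int_{t/4}^\infty\big(\EE(g_s)+t\,\EE(\partial_sg_s)\big)\dd s\lesssim1 .
\end{equation}
We have $\|h\|_{\sfL^2(I_n;\sfH)}\lesssim2^{-\frac n4}[h]$, hence $\int_0^t\|h_s\|\dd s\lesssim t^{\frac14}[h]$. By \eqref{eq:pair} and \eqref{eq:g1},
\begin{equation}\label{eq:reduce}
  \int_0^{t/2}|\langle S(t-s)h_s,g_\init\rangle|\dd s\lesssim t^{-\frac14}[h]+\int_0^{t/2}\|h_s\|\,\|j[g_{t-s}]\|\dd s .
\end{equation}
We claim that $j[g]=j_1+j_2$ where, for the norms of $\sfL^p(\frac t2,t;\sfH)$,
\begin{equation}\label{eq:claim}
  \|j_1\|_{\sfL^2}\lesssim t^{-\frac18},\qquad\|j_1\|_{\sfL^6}\lesssim t^{-\frac7{24}},\qquad\|j_2\|_{\sfL^6}\lesssim t^{-\frac13}.
\end{equation}
Given this, H\"older's inequality on each $I_n$ bounds the last integral in \eqref{eq:reduce} by a multiple of
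\begin{equation*}
  [h]\Big(\sum_{2^n\le\sqrt t}2^{\frac n{12}}t^{-\frac7{24}}+\sum_{2^n>\sqrt t}2^{-\frac n4}t^{-\frac18}+\sum_{2^n\le t}2^{\frac n{12}}t^{-\frac13}\Big)\lesssim t^{-\frac14}[h],
\end{equation*}
which proves the proposition. It remains to prove \eqref{eq:claim}. There is nothing to do unless $\Ma\in\{0,\pm1\}$, since $P_0=0$ otherwise.

\smallskip\noindent{\sl Step 1 (a heat equation).}
The form $-(\LL^{-1}(v_1\chi),v_1\chi')$ is symmetric and positive definite on $\operatorname{Ker}E$. It suffices to treat $j:=(j[g],\chi)$, where $\chi$ is a unit eigenvector of this form, with eigenvalue $\kappa>0$. Adding a suitable element of $\sfN$ to $\LL^{-1}(v_1\chi)$, we obtain $\psi$ with
\begin{equation*}
  \LL\psi=v_1\chi,\qquad P(v_1\psi)=-\kappa\chi,\qquad\nu\psi\in\sfL^2_v .
\end{equation*}
We pair the equation $\partial_sg=\Lambda g$ with $\chi$ and with $\psi$. Writing $W:=(g,\chi)$ and $V:=(\partial_sg,\psi)$, we find
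\begin{equation*}
  \partial_sW=\partial j,\qquad V=\partial(g,v_1\psi)+j+e,\qquad e:=(B^*g,\psi)+\int_{x_1}^\infty(B^*g,\chi)\dd y .
\end{equation*}
Set $Y:=-(g,v_1\psi)+\int_{x_1}^\infty e\dd y$ and $m:=Y-\kappa W=-(g^\perp,v_1\psi)+\int_{x_1}^\infty e\dd y$. Then
\begin{equation*}
  j=\partial Y+V,\qquad\partial_sY-\kappa\partial^2Y=\partial_sm+\kappa\partial V,\qquad\|m\|^2+|Y|_{x_1=0}|^2\lesssim\EE(g),
\end{equation*}
where we used \eqref{eq:B}. The last bound also holds after differentiation in $s$. Let $\theta(s)$ be a cutoff supported in $(\frac t4,2t)$, equal to $1$ on $[\frac t2,t]$, with $|\theta'|\lesssim t^{-1}$. Then $\theta Y=y_1+y_2$, where $y_1$ and $y_2$ vanish at $s=0$ and solve
\begin{align*}
  \partial_sy_1-\kappa\partial^2y_1&=\partial_s(\theta m),&y_1|_{x_1=0}&=\theta Y|_{x_1=0},\\
  \partial_sy_2-\kappa\partial^2y_2&=\kappa\partial(\theta V)+\kappa\theta'W,&y_2|_{x_1=0}&=0 .
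\end{align*}
We take $j_1:=\partial y_1$ and $j_2:=\partial y_2+V$.

\smallskip\noindent{\sl Step 2 (estimate of $j_2$).}
Let $\Delta_D$ and $\Delta_N$ be the Dirichlet and Neumann Laplacians on $\R_+$. We have $\partial e^{s\Delta_D}\partial=\Delta_Ne^{s\Delta_N}$ and $\|\partial e^{s\Delta_D}\|_{\sfL^2\to\sfL^2}\lesssim s^{-\frac12}$. By de Simon's theorem~\cite{deSimon}, if $\Delta\le0$ is self-adjoint on a Hilbert space, then time convolution with $\Delta e^{s\Delta}$ is bounded on $\sfL^p(\R_+)$ with values in that space, for $1<p<\infty$. Since $\|\theta V\|\lesssim t^{-\frac12}$ and $\|\theta'W\|\lesssim t^{-1}$ at all times, we get $\|j_2\|_{\sfL^6}\lesssim t^{\frac16-\frac12}$.

\smallskip\noindent{\sl Step 3 (estimate of $j_1$).}
We take the Laplace transform in $s$ at $\lambda=t^{-1}+i\tau$. If $b_1(\tau)$ and $b_2(\tau)$ are the transforms of $\theta Y|_{x_1=0}$ and $\theta m$, that of $y_1$ is
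\begin{equation*}
  b_1e^{-x_1\sqrt{\lambda/\kappa}}+\lambda(\lambda-\kappa\Delta_D)^{-1}b_2 .
\end{equation*}
By \eqref{eq:g2}, the function $b:=(1+\sqrt t|\lambda|)(|b_1|+\|b_2\|)$ has norm $O(1)$ in $\sfL^2(\dd\tau)$. The $\sfL^2(\R_+)$ norm of the transform of $j_1$ is at most a multiple of
\begin{equation*}
  |\lambda|^{\frac14}|b_1|+|\lambda|^{\frac12}\|b_2\|\lesssim t^{-\frac18}(1+\sqrt t|\tau|)^{-\frac12}\,b(\tau).
\end{equation*}
The factor in front of $b$ is $O(t^{-\frac18})$ in $\sfL^\infty(\dd\tau)$ and $O(t^{-\frac7{24}})$ in $\sfL^3(\dd\tau)$. Plancherel's theorem and the Hausdorff--Young inequality $\sfL^{\frac65}\to\sfL^6$, both valid for Hilbert-valued functions, give the two bounds on $j_1$. This proves \eqref{eq:claim}.\qed

\section{Wall invariants and optimality}\label{sec:opt}

\subsection{Proof of Theorem~\ref{theo:main2}~(i)}

By Lemma~\ref{lem:static}, $\EE^{\frac12}$ is a norm on $\III$ and $\NN(f)\lesssim\|f\|_\sfX$. Wall invariants arise as limits of slowly varying dual solutions.

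\begin{lemma}\label{lem:compact}
  Let $k_n\to0$ and $g_n\in D(\Lambda_{k_n}^*)$ satisfy $\EE(g_n)\le\eta^2$ and $\|\Lambda_{k_n}^*g_n\|+|k_n|\|g_n\|\to0$. Then a subsequence converges weakly in $\wangle{x_1}\sfV$, with weak convergence of the traces, to some $\Phi\in\III$ with $\EE(\Phi)\le\eta^2$. Consequently
  \begin{equation*}
    \forall\,f\in\sfX,\qquad\limsup_{n\to\infty}|\langle\hat f(k_n),g_n\rangle|\le\eta\,\NN(f).
  \end{equation*}
\end{lemma}

\begin{proof}
  By \eqref{eq:static2} and the equation, $g_n$ is bounded in $\wangle{x_1}\sfV$ and locally in $\sfW$. We pass to the weak limit in the equation and in the boundary condition. The last claim follows because $\hat f(k_n)\to\hat f(0)$ in $\sfH_+$.
\end{proof}

Let $\Phi\in\III$. The flux $j[\Phi]$ is constant and square integrable, hence zero. Lemma~\ref{lem:milne} with $\omega=\min(e^{\mu_1x_1},N)$, $N\to\infty$, shows that $\Phi^\perp$ decays exponentially. By \eqref{eq:Z}, $Z$ then converges exponentially. So there is $\Phi_\infty\in\sfN$ such that
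\begin{equation}\label{eq:Phi}
  |\Phi_\infty|_2+\|\Phi-\Phi_\infty\|_\nu+\|e^{\mu_1x_1}\Phi^\perp\|_\nu\lesssim\EE(\Phi)^{\frac12}.
\end{equation}
We show that $\Phi\mapsto P_+\Phi_\infty$ is a bijection from $\III$ onto the range of $P_+$. In view of (L4), and since $\sqrt M\in\III$ in case (R), this proves (i).

\smallskip\noindent{\sl Injectivity.}
Green's formula gives
\begin{equation*}
  \tfrac12(E\Phi_\infty,\Phi_\infty)=\BB(\Phi)-\Re\langle(\LL+B^*)\Phi,\Phi\rangle\gtrsim\BB(\Phi)+\|\Phi^\perp\|_\nu^2 .
\end{equation*}
Here the term in $B^*$, present only in case (I), is $O(\delta\EE(\Phi))$ by \eqref{eq:B} and Lemma~\ref{lem:static}. If $P_+\Phi_\infty=0$, the left-hand side is non-positive. In case (I) this gives $\EE(\Phi)=0$. In case (R) it shows that $\Phi$ is constant and that its trace is a multiple of $\sqrt M$. The range of $P_+$ is then spanned by $(\frac13|v|^2+c_sv_1)\sqrt M$, which is not orthogonal to $\sqrt M$. So again $\Phi=0$.

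\smallskip\noindent{\sl Surjectivity.}
Let $\chi=P_+\chi$. For $\lambda>0$, solve $(\lambda-\Lambda_0^*)g=\lambda e^{-\lambda x_1}\chi$. By \eqref{eq:tang}, $\|g\|\lesssim\lambda^{-\frac12}|\chi|_2$ and $\|\Lambda_0^*g\|\lesssim\lambda^{\frac12}|\chi|_2$, so $\EE(g)$ is bounded. Lemma~\ref{lem:compact} provides a limit $\Phi\in\III$ along a sequence $\lambda\to0$. Let $E\chi'=a\chi'$ with $a>0$. When we pair the equation with $e^{-\lambda x_1/a}\chi'$, the interior terms in $Pg$ cancel, and we get
\begin{equation*}
  (v_1g(0),\chi')-\int_0^\infty e^{-\lambda x_1/a}\Big[(B^*g,\chi')+\frac\lambda a(g^\perp,v_1\chi')\Big]\dd x_1=\frac a{1+a}(\chi,\chi').
\end{equation*}
The left-hand side tends to $(v_1\Phi(0),\chi')-\int_0^\infty(B^*\Phi,\chi')\dd x_1$, which equals $a(\Phi_\infty,\chi')$ by the equation for $\Phi$. Thus $(1+E)P_+\Phi_\infty=\chi$.\qed

\subsection{Optimality for the linear flow}

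\begin{proposition}\label{prop:sharp}
  For every $f\in\sfX$,
  \begin{equation*}
    \NN(f)\lesssim\liminf_{t\to\infty}t^{\frac d4}\|S(t)f\|\le\limsup_{t\to\infty}t^{\frac d4}\|S(t)f\|\lesssim\NN(f).
  \end{equation*}
\end{proposition}

\begin{proof}
  The frequencies $|k|>1$ are exponentially small. For the others we write $k=\ell/\sqrt t$ and set $n_t(\ell):=t^{\frac14}\|S_k(t)\hat f(k)\|$. Up to a constant factor, their contribution to $t^{\frac d2}\|S(t)f\|^2$ is $\int_{|\ell|\le\sqrt t}n_t(\ell)^2\dd\ell$, to be read as $n_t(0)^2$ if $d=1$. By \eqref{eq:fibre}, $n_t(\ell)\lesssim e^{-c|\ell|^2}\|f\|_\sfX$.

  \smallskip\noindent{\sl Step 1 (upper bound).}
  Fix $\ell$. By \eqref{eq:dualbounds}, Lemma~\ref{lem:compact} applies to $t^{\frac14}\Theta S_k^*(t)g_\init$ along any sequence $t\to\infty$, for any choice of the unit vectors $g_\init$. Hence $\limsup n_t(\ell)\lesssim\NN(f)$. Using this at time $t/2$, together with \eqref{eq:tang}, improves the bound to $e^{-c|\ell|^2}\NN(f)$. We conclude by the reverse Fatou lemma.

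  \smallskip
  For the lower bound, by Fatou's lemma, it suffices to find a constant $\epsilon>0$ such that $\liminf n_t(\ell)\gtrsim\NN(f)$ for $|\ell|\le\epsilon^2$. We may assume $\NN(f)>0$. Choose $\Phi\in\III$ with $\EE(\Phi)=1$ and $|\langle\hat f(0),\Phi\rangle|=\NN(f)$. Write $\Phi_\infty=\chi_0+\sum_{a\ne0}\chi_a$ with $E\chi_a=a\chi_a$. Set
  \begin{equation*}
    R:=\sqrt t/\epsilon,\qquad\eta:=Rk,\qquad\text{so that }|\eta|\le\epsilon .
  \end{equation*}
  We construct an approximate solution of $\partial_sg+\Lambda_k^*g=0$ which starts close to $\Phi$ and has wavelength $R$. Until $\epsilon$ is fixed, constants do not depend on it.

  \smallskip\noindent{\sl Step 2 (the travelling part).}
  Let $a\ne0$ be an eigenvalue of $E$, let $\tau\in[1,2]$, and let $\xi:=(\tau/a,\eta)$. By (L4), $P(v\cdot\xi)P$ has an eigenvalue $\omega_a(\tau,\eta)$ and an eigenprojection $\Pi_a(\tau,\eta)$, both smooth, with $\omega_a(\tau,0)=\tau$ and $\Pi_a(\tau,0)\chi_a=\chi_a$. Fix $\varrho\in C_c^\infty(1,2)$ of integral $1$ and set
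  \begin{equation*}
    U(s,y):=\sum_{a\ne0}\int e^{i(\tau y/a-s\omega_a)}\,\Pi_a\chi_a\,\varrho(\tau)\dd\tau,\qquad\varphi(s):=\int e^{-is\tau}\varrho(\tau)\dd\tau .
  \end{equation*}
  Then $U$ takes values in $\sfN$ and $P(\partial_s+v_1\partial_y+i\eta\cdot v')U=0$. By Plancherel's theorem, $U$ and $\partial_yU$ are bounded in $\sfL^2_y$, uniformly in $s$. For $\epsilon$ small we may take $\omega_a$ as the variable of integration. This exhibits $U(\cdot,0)$ as the Fourier transform of a compactly supported function that is smooth in $(\omega_a,\eta)$. Therefore
  \begin{equation*}
    z(s):=U(s,0)-\varphi(s)(\Phi_\infty-\chi_0)\qquad\text{satisfies}\qquad|z(s)|_2+|z'(s)|_2\lesssim\epsilon\wangle s^{-2}.
  \end{equation*}

  \smallskip\noindent{\sl Step 3 (the boundary layer).}
  Let $\zeta$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and let $\zeta_R:=\zeta(x_1/\sqrt R)$. Put
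  \begin{equation*}
    \Psi^0:=\Phi-\Phi_\infty+\zeta_R\chi_0-\zeta_R'\,\LL^{-1}(v_1\chi_0)\in\sfW .
  \end{equation*}
  Then $\|\Psi^0\|_\nu\lesssim R^{\frac14}$, and
  \begin{equation*}
    \Lambda_k^*\Psi^0=ik\cdot v'\,\Psi^0-(\zeta_R''v_1+\zeta_R'B^*)\LL^{-1}(v_1\chi_0)
  \end{equation*}
  is $O(R^{-\frac34})$ in $\sfV'$. With Lemma~\ref{lem:exist} we define $\Psi:=\Psi^0+(\lambda_0-\Lambda_k^*)^{-1}\Lambda_k^*\Psi^0$. Then $\Lambda_k^*\Psi=\lambda_0(\Psi-\Psi^0)$ is $O(R^{-\frac34})$ in $\sfH$. Moreover $\Psi+\Phi_\infty-\chi_0$ satisfies the dual boundary condition, because $\Phi$ and $\Psi-\Psi^0$ do.

  \smallskip\noindent{\sl Step 4 (comparison with the exact flow).}
  By construction,
  \begin{equation*}
    g_s:=U\big(\tfrac sR,\tfrac{x_1}R\big)-z\big(\tfrac sR\big)e^{-x_1/R}+\varphi\big(\tfrac sR\big)\Psi
  \end{equation*}
  belongs to $D(\Lambda_k^*)$, with $\|g_s\|\lesssim R^{\frac12}$ and $\|\Lambda_k^*g_s\|\lesssim R^{-\frac12}$. We write $\partial_sg+\Lambda_k^*g=h^1+h^2$, where $h^1$ comes from $U$ and $h^2$ from the two other terms. Then
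  \begin{equation*}
    Ph^1=0,\qquad\|h^1_s\|\lesssim R^{-\frac12},\qquad\|h_s^2\|\lesssim\big(\epsilon R^{-\frac12}+R^{-\frac34}\big)\wangle{s/R}^{-2}.
  \end{equation*}
  Consider the error $e:=S_k^*(t)g_t-g_0=\int_0^tS_k^*(s)(h_s^1+h_s^2)\dd s$. We use \eqref{eq:energy} for $h^1$ and \eqref{eq:tang} for $h^2$. For $t$ large, this gives
  \begin{equation*}
    \|e\|\lesssim t^{\frac12}R^{-\frac12}+\epsilon R^{\frac12}+R^{\frac14}\lesssim\epsilon R^{\frac12},\qquad\|\Lambda_k^*e\|\lesssim\|\Lambda_k^*g_t\|+\|\Lambda_k^*g_0\|\lesssim R^{-\frac12}.
  \end{equation*}
  By \eqref{eq:static1}, $\EE(e)\lesssim\epsilon$. Lemma~\ref{lem:compact} then gives $\limsup_{t\to\infty}|\langle\hat f(k),e\rangle|\le C\sqrt\epsilon\,\NN(f)$. By dominated convergence, $g_0\to\Phi$ in $\sfH_-$ as $t\to\infty$. Since $\langle S_k(t)\hat f(k),g_t\rangle=\langle\hat f(k),g_0+e\rangle$, we obtain
  \begin{equation*}
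    \liminf_{t\to\infty}R^{\frac12}\|S_k(t)\hat f(k)\|\gtrsim(1-C\sqrt\epsilon)\,\NN(f).
  \end{equation*}
  Fixing $\epsilon$ small completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:main2}~(ii)}

Let $h:=\Gamma(f,f)$ and $\Phi\in\III$. For $p\in D(\Lambda_0)$, Green's formula and \eqref{eq:Phi} give $\langle\Lambda_0p,\zeta_R\Phi\rangle=\langle p,\zeta_R'v_1\Phi\rangle\to0$ as $R\to\infty$. Taking $p=\int_0^t\hat f_s(0)\dd s$, we obtain
\begin{equation*}
  \langle f_t,\Phi\rangle=\langle f_\init,\Phi\rangle+\int_0^t\langle h_s,\Phi^\perp\rangle\dd s .
\end{equation*}
By \eqref{eq:Phi}, the integrand is $O(\|h_s\|_\sharp\EE(\Phi)^{\frac12})$, and it vanishes in case (R). Since $[h]\lesssim\|f_\init\|_\sfX^2$, the claims on $\NN_\infty$ follow.

Let $y:=\limsup t^{\frac d4}\|f_t\|$ and $A_\infty:=\limsup t^{\frac d4}\ZZ_t^{1/2}$. Both are $O(\eps_0)$. In \eqref{eq:hZ} and \eqref{eq:hsharp}, the initial datum and the times $s\le t/2$ contribute exponentially small terms. The proof of \eqref{eq:close} therefore gives
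\begin{equation*}
  \limsup_{T\to\infty}\,[\mathbf 1_{[T,\infty)}h]\lesssim A_\infty^2 .
\end{equation*}
By \eqref{eq:ZZ}, $A_\infty\lesssim y+A_\infty^2$, and so $A_\infty\lesssim y$. We now write
\begin{equation*}
  f_t=S(t-T)f_T+\int_T^tS(t-s)h_s\dd s,\qquad f_T\in\sfX .
\end{equation*}
We apply Proposition~\ref{prop:sharp} to the first term and Proposition~\ref{prop:source} to the second. Letting $t\to\infty$ and then $T\to\infty$ gives
\begin{equation*}
  y\le C\NN_\infty+Cy^2,\qquad\liminf_{t\to\infty}t^{\frac d4}\|f_t\|\ge c\,\NN_\infty-Cy^2 .
\end{equation*}
For $\eps_0$ small, the first inequality gives $y\lesssim\NN_\infty$. Then $y^2\lesssim\eps_0\NN_\infty$, and the second gives the lower bound in \eqref{eq:twosided}.\qed

\end{document}
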